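\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\title[The gradient flow on the space of arcs]{Well-posedness and sharp asymptotics for the gradient flow of the potential energy on the space of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the overdamped fall of an inextensible string with one fixed end. Shi and Vorotnikov constructed exponentially decaying solutions under a relaxed form of the arc length constraint. We prove that the solution with nonnegative tension is unique and satisfies the exact constraint, and we find the optimal decay rates. We also show that the curvature of a smooth arc can become unbounded, whereas every trajectory is $H^2$-regular after a universal time.
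\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and $\Omega:=(0,1)$. An inextensible string of unit length pinned at the origin is described by its arc length parametrization, in which $s=0$ labels the free end. The sufficiently regular strings form the space of arcs
\[
\A=\{\eta\in H^2(\Omega;\R^d):\ \eta(1)=0,\ |\p_s\eta|=1\},
\]
which carries the weak Riemannian metric inherited from $L^2$, cf. \cite{P12}. Fix a gravity vector $g\in\R^d$ with $|g|=1$. The formal gradient flow on $\A$ of the potential energy $E(\eta):=-\int_0^1g\cdot\eta\,ds$ is the system
\begin{equation}\label{eq:whip}
\begin{cases}
\p_t\eta=\p_s(\sigma\p_s\eta)+g,\\
|\p_s\eta|=1,
\end{cases}
\end{equation}
with the initial/boundary conditions
\begin{equation}\label{eq:bc}
\eta(t,1)=0,\quad \sigma(t,0)=0,\quad \eta(0,s)=\eta_0(s).
\end{equation}
It governs a string falling through a very viscous medium, and the Lagrange multiplier $\sigma$ is the tension. The energy is minimal at the hanging equilibrium $(\eta_\infty,\sigma_\infty):=((1-s)g,s)$. We write $\tilde E(t):=E(\eta(t,\cdot))-E(\eta_\infty)$.

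This problem was introduced by Shi and Vorotnikov \cite{SV}. For every datum in
\[
\K:=\{\eta\in W^{1,\infty}(\Omega;\R^d):\ \eta(1)=0,\ |\p_s\eta|\leq 1\text{ a.e.}\}
\]
they constructed a global generalized solution with $\sigma\geq0$ (cf. Definition \ref{defi:sol}). For such a solution the constraint is replaced by
\begin{equation}\label{eq:relaxed}
|\p_s\eta|\leq1,\qquad \sigma(|\p_s\eta|^2-1)=0.
\end{equation}
They left open whether a generalized solution starting from an arc can violate $|\p_s\eta|=1$ on a set of positive measure \cite[Remark 4.2]{SV}. They also proved that $\tilde E(t)\leq e^{-c_0t}\tilde E(0)$ when $\sigma\geq0$, and that uniqueness fails if the sign of $\sigma$ is not prescribed.

Telciyan and Vorotnikov \cite{TV} extended the existence of generalized solutions to triods and to strings with two fixed ends. We know of no other progress on these questions. For the string with inertia, local well-posedness is studied in \cite{P11,IT} and global Young measure solutions in \cite{SeV}. For flows regularized by a bending energy we refer to \cite{Oelz,Zhou}.

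Our first result is that the original problem, with no relaxation, is globally well-posed in the class of Lipschitz arcs.

\begin{thm}\label{thm:wp}
Let $\eta_0\in\K$.
\begin{itemize}
\item[(i)] There is exactly one generalized solution $(\eta,\sigma)$ with $\sigma\geq0$. The $L^2$ distance between two such solutions does not increase in time.
\item[(ii)] If $0\leq t_1\leq t_2$, then $|\p_s\eta(t_1,\cdot)|\leq|\p_s\eta(t_2,\cdot)|$ a.e. in $\Omega$. In particular, if $|\p_s\eta_0|=1$ a.e., then
\[
|\p_s\eta(t,\cdot)|=1\quad\text{a.e. in $\Omega$, for every }t\geq0,
\]
and $\eta\in C([0,\infty);W^{1,p}(\Omega;\R^d))$ for all $p<\infty$.
\item[(iii)] For any $\eta_0\in\K$ the exact constraint holds for every $t\geq2$. The number $2$ is optimal.
\end{itemize}
\end{thm}

The sign condition cannot be dropped: Remark \ref{rmk:negative} gives a solution which starts from an arc and collapses to a point. This settles the open problem of \cite{SV}. From now on ``the solution'' means the one with $\sigma\geq0$.

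Our second result concerns the speed of convergence. Let $j_n$ be the $n$-th positive zero of the Bessel function $J_0$, and put
\[
\lambda_n:=j_n^2/4,\qquad \lambda_1\approx1.446,\quad\lambda_2\approx7.618.
\]
Let $\varphi$ be the function $J_0(j_1\sqrt s)$ normalized in $L^2(\Omega)$, which is Daniel Bernoulli's first mode of a hanging chain. Throughout the paper $C$ denotes universal constants.

\begin{thm}\label{thm:decay}
Let $\eta_0\in\K$ and $\rho:=\|\eta_0-\eta_\infty\|_{L^2}$.
\begin{itemize}
\item[(i)] For all $t\geq0$,
\[
\tilde E(t)\leq e^{-t}\tilde E(0),\qquad \|\eta(t)-\eta_\infty\|_{L^2}^2\leq e^{-\lambda_1t}\rho^2.
\]
Neither inequality holds for all data with a larger exponent.
\item[(ii)] For all $t\geq2$,
\[
\tilde E(t)+\|\eta(t)-\eta_\infty\|_{H^1}^2+\|\sigma(t)-\sigma_\infty\|_{L^\infty}\leq C\rho^2e^{-2\lambda_1t}.
\]
\item[(iii)] There is a vector $v\perp g$ such that for all $t\geq0$
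\[
\|\eta(t)-\eta_\infty-e^{-\lambda_1t}\varphi v\|_{L^2}\leq Ce^{-2\lambda_1t}.
\]
For some smooth arcs $v\neq0$, so the rate in (ii) is optimal.
\end{itemize}
\end{thm}

For comparison, the rate $c_0$ of \cite{SV} is a quarter of a Hardy constant which is at most $\lambda_1$. Hence $c_0<0.37$, while the true asymptotic rate is $2\lambda_1\approx2.89$.

One may finally ask whether the flow can be confined to the manifold $\A$. It was noticed in \cite[Section 2]{SV} that smooth solutions may fail to exist because of a mismatch at the fixed end. We show that there are singularities even without this mismatch, and that all singularities are transient.

\begin{thm}\label{thm:reg}\leavevmode
\begin{itemize}
\item[(i)] There is a universal $T_*$ such that for all $\eta_0\in\K$ and $t\geq T_*$,
\[
\eta(t)\in\A\quad\text{and}\quad\|\eta(t)-\eta_\infty\|_{H^2}\leq Ce^{-\lambda_1t}\|\eta_0-\eta_\infty\|_{L^2}.
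\]
\item[(ii)] For every $T>0$ there are $C^\infty$ arcs $\eta_0$, equal to $\eta_\infty$ on $[\frac12,1]$ and arbitrarily close to it in $H^1$, for which $\sup_{0\leq t\leq T}\|\eta(t)\|_{H^2}=\infty$.
\end{itemize}
\end{thm}

We do not compute the best $T_*$, and we do not address regularity above $H^2$.

We now describe the ideas. Solutions with $\sigma\geq0$ are the trajectories of the Hilbertian gradient flow of $E$ on the convex set $\K$. In the falling frame this is a sweeping process in the sense of Moreau \cite{Mor}. Theorem \ref{thm:wp}(i) is thus a consequence of the classical theory \cite{Bre}. This theory also says that the velocity has minimal norm at each time. We use this to justify, for arbitrary Lipschitz arcs, the ODE for $\sigma$ and the convexity of $\sigma$ which were derived formally in \cite[Section 2]{SV}.

The main difficulty is the constraint, which is not stable under weak limits. The tangent $\p_s\eta$ solves a vectorial problem of Stefan type whose mushy region is $\{|\p_s\eta|<1\}$. For scalar Stefan problems the mushy region does not grow \cite{GZ}, but our system lacks the scalar comparison principle. We use a commutator estimate in the spirit of \cite{DL}. The commutator need not vanish at the point where the string goes slack, and we show that the corner of $\sigma$ at this point compensates for it.

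The sharp inequality between energy and dissipation comes from an explicit calibration. For eventual regularity we control the time integral of a scale invariant norm of the curvature by the height of the free end. The singularities are forced by a small planar loop, much as small energy in a nontrivial homotopy class forces blow-up for harmonic maps \cite{CD}.

Section \ref{s:gf} sets up the convex gradient flow and describes the tension. Theorem \ref{thm:wp} is proved in Section \ref{s:constraint} and Theorem \ref{thm:decay} in Section \ref{s:decay}. The two parts of Theorem \ref{thm:reg} occupy Sections \ref{s:reg} and \ref{s:sing}.

\section{The convex structure of the flow}\label{s:gf}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and omit the target space. We set $e:=-g=\p_s\eta_\infty$. The following notion is \cite[Definition 4.1]{SV}.

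\begin{defi}\label{defi:sol}
A pair $(\eta,\sigma)$ is a generalized solution with datum $\eta_0\in\K$ if
\begin{itemize}
\item[(i)] $\eta\in L^\infty_{loc}([0,\infty);W^{1,\infty})$, $\p_t\eta\in L^2_{loc}([0,\infty);L^2)$, and $\sigma,\sigma\p_s\eta\in L^2_{loc}([0,\infty);H^1)$;
\item[(ii)] the first equation of \eqref{eq:whip} and the relations \eqref{eq:relaxed} hold a.e., and \eqref{eq:bc} is satisfied;
\item[(iii)] $\|\p_t\eta\|^2\leq\langle g,\p_t\eta\rangle$ for a.e. $t$.
\end{itemize}
\end{defi}

\subsubsection*{The subdifferential}
For $0\leq\epsilon<\frac12$ let $\K_\epsilon$ be the set of those $\eta\in\K$ which are constant on $[0,\epsilon]$. It is closed and convex in $L^2$, and $\K_0=\K$. The case $\epsilon>0$ describes a point mass at the free end and will only be needed in Section \ref{s:reg}. For $\eta\in\K_\epsilon$ put
\[
\Cc_\epsilon(\eta):=\{\kappa\in H^1(\Omega):\ \kappa(0)=0,\ \kappa\cdot\p_s\eta=|\kappa|\text{ a.e. in }(\epsilon,1)\}.
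\]
Every element of $L^2$ has the form $-\p_s\kappa$ with $\kappa\in H^1$ and $\kappa(0)=0$, and
\[
\sup_{\zeta\in\K_\epsilon}\langle-\p_s\kappa,\zeta-\eta\rangle=\sup_{\zeta\in\K_\epsilon}\int_\epsilon^1\kappa\cdot(\p_s\zeta-\p_s\eta)\,ds=\int_\epsilon^1(|\kappa|-\kappa\cdot\p_s\eta)\,ds.
\]
So the normal cone of $\K_\epsilon$ at $\eta$ is $\{-\p_s\kappa:\kappa\in\Cc_\epsilon(\eta)\}$. If $\Phi$ equals $E$ on $\K_\epsilon$ and $+\infty$ elsewhere, then $\p\Phi(\eta)=\{e-\p_s\kappa:\kappa\in\Cc_\epsilon(\eta)\}$, and this set contains $e$.

We recall \cite[Theorem 3.1]{Bre}. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space, and let $\p\Phi(x_0)\neq\emptyset$. Then there is a unique Lipschitz curve with $x(0)=x_0$ and $-x'\in\p\Phi(x)$ a.e. At every $t\geq0$ it has a right derivative, which is minus the element of least norm of $\p\Phi(x(t))$. This derivative is right-continuous, and its norm is nonincreasing.

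Hence each $\eta_0\in\K_\epsilon$ generates a curve $\eta(t)\in\K_\epsilon$, which we call the \emph{$\K_\epsilon$-flow}. For every $t\geq0$,
\begin{equation}\label{eq:flow}
\p_t^+\eta=\p_s\kappa+g,\qquad \kappa(t)\text{ minimizes }\|\p_s\kappa-e\|^2\text{ over }\Cc_\epsilon(\eta(t)).
\end{equation}
The map $t\mapsto\kappa(t)$ is right-continuous in $H^1$. The dissipation
\[
D(t):=\|\p_s\kappa(t)-e\|^2\leq1
\]
is nonincreasing. By minimality $\kappa$ is linear on $[0,\epsilon]$. We define
\[
\sigma:=|\kappa|,\qquad u:=\kappa/|\kappa|\ \text{ where }\kappa\neq0,\qquad u:=\p_s\eta\ \text{ elsewhere}.
\]
Then $\kappa=\sigma u$, $|u|\leq1$, and $u=\p_s\eta$ a.e. in $(\epsilon,1)$. For two $\K_\epsilon$-flows, an integration by parts gives
\begin{equation}\label{eq:contr}
\frac{d^+}{dt}\|\eta-\bar\eta\|^2=-2\int_\epsilon^1(\sigma+\bar\sigma)(1-u\cdot\bar u)\,ds\leq-\int_\epsilon^1(\sigma+\bar\sigma)|u-\bar u|^2\,ds.
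\end{equation}

\subsubsection*{The tension}
The next statement holds at every time, however rough the arc is.

\begin{prop}\label{prop:tension}
Consider a $\K_\epsilon$-flow at a fixed time $t\geq0$.
\begin{itemize}
\item[(i)] The function $\sigma$ is convex, and $0\leq\p_s\sigma\leq1$. There is $a=a(t)\in[0,1]$ with $\{\sigma>0\}=(a,1]$. If $a<1$, then $u\in H^1_{loc}((a,1])$ and
\begin{equation}\label{eq:ode}
\p_{ss}\sigma=\sigma|\p_su|^2\ \text{ in }(a,1),\qquad\p_s\sigma(1)=e\cdot u(1).
\end{equation}
\item[(ii)] We have $1-D=\|\p_s\kappa\|^2=e\cdot\kappa(1)=\sigma(1)\p_s\sigma(1)$, and
\begin{equation}\label{eq:sigD}
0\leq s-\sigma\leq D,\qquad\int_a^1\sigma^2|\p_su|^2\,ds\leq D.
\end{equation}
\item[(iii)] Let $m=m(t):=\p_s\sigma(t,0+)$. If $\eta\in H^2(\epsilon,1)$ and $|\p_s\eta|=1$ on $(\epsilon,1)$, then
\[
1-m\leq D+\int_\epsilon^1s|\p_{ss}\eta|^2\,ds.
\]
\end{itemize}
\end{prop}

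\begin{proof}
(i) For a scalar $\phi\in H^1$ and small $|\delta|$ we have $(1+\delta\phi)\kappa\in\Cc_\epsilon(\eta)$. By minimality,
\begin{equation}\label{eq:EL}
\langle\p_s\kappa-e,\p_s(\phi\kappa)\rangle=0.
\end{equation}
On the relatively open set $P=\{\sigma>0\}\subset(0,1]$ the field $u$ is locally $H^1$ and has unit length. Take $\phi=\psi/\sigma$ with $\psi$ compactly supported in $P$. This gives
\[
\int_P\big(\p_s\sigma\,\p_s\psi+\sigma|\p_su|^2\psi\big)\,ds=e\cdot u(1)\psi(1).
\]
Thus $\p_{ss}\sigma=\sigma|\p_su|^2\geq0$ in $P$, and $\p_s\sigma(1)=e\cdot u(1)$ if $1\in P$. A positive convex function cannot vanish at both ends of an interval. Hence $P$ is empty or has the form $(a,1]$. Since $\sigma$ vanishes on $[0,a]$, it is convex and nondecreasing on $[0,1]$, and $\p_s\sigma\leq\p_s\sigma(1)\leq1$.

(ii) With $\phi=1$ in \eqref{eq:EL} we get $\|\p_s\kappa\|^2=e\cdot\kappa(1)$, and the identities follow. In particular $\sigma(1)\geq1-D$. As $s-\sigma$ is nondecreasing, it lies between $0$ and $D$. Moreover,
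\[
\int_a^1\sigma^2|\p_su|^2\,ds=\|\p_s\kappa\|^2-\|\p_s\sigma\|^2\leq(1-D)-\sigma(1)^2\leq D.
\]

(iii) We may assume $D<1$, so that $a<1$. Let $\tau\in H^1(\Omega)$ equal $\p_s\eta$ on $[\epsilon,1]$ and be constant on $[0,\epsilon]$. Then $\kappa=\sigma\tau$. For $\psi=\min\{s/r,1\}$ with $0<r<1$, and for $\delta>0$, we have $\kappa+\delta\psi\tau\in\Cc_\epsilon(\eta)$. Minimality gives
\[
\frac{\sigma(r)}r+\int_0^1\psi\sigma|\p_s\tau|^2\,ds\geq e\cdot\tau(1)=\p_s\sigma(1)\geq1-D.
\]
Now use $\psi\sigma\leq s$ and let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}(i)]
The $\K_0$-flow with $\sigma=|\kappa|$ satisfies (i) and (ii) of Definition \ref{defi:sol}. It satisfies (iii) with equality, because $\langle g,\p_t^+\eta\rangle=1-e\cdot\kappa(1)=D$. For later use we record this as
\begin{equation}\label{eq:diss}
\frac{d^+}{dt}\tilde E=-D.
\end{equation}
Now let $(\bar\eta,\bar\sigma)$ be any generalized solution with $\bar\sigma\geq0$, and put $\bar\kappa:=\bar\sigma\p_s\bar\eta$. By \eqref{eq:relaxed} and \eqref{eq:bc}, for a.e. $t$ we have $|\bar\kappa|=\bar\sigma$ and $\bar\kappa\in\Cc_0(\bar\eta)$. These are the only properties used in \eqref{eq:contr}, which therefore holds for a.e. $t$. This proves the contraction property and the uniqueness of $\eta$. The equation then determines $\kappa=\int_0^s(\p_t\eta-g)$ and $\sigma=|\kappa|$.
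\end{proof}

\section{Conservation of the constraint}\label{s:constraint}

In this section and the next one $\epsilon=0$, so that $u=\p_s\eta$.

\begin{prop}\label{prop:mono}
For every nonnegative $\psi\in C_c^\infty(\Omega)$, the function $t\mapsto\int_0^1\psi|u(t,\cdot)|^2ds$ is nondecreasing on $[0,\infty)$.
\end{prop}

\begin{proof}
Let $h>0$ be smaller than the distance from the support of $\psi$ to $\p\Omega$, and write $\Delta_hF(s):=F(s+h)-F(s)$. Since $\p_t\Delta_h\eta=\p_s\Delta_h\kappa$, for a.e. $t$ we have
\begin{equation}\label{eq:IJ}
\frac12\frac d{dt}\int\psi\Big|\frac{\Delta_h\eta}h\Big|^2ds=-\int\psi'\,\frac{\Delta_h\eta}h\cdot\frac{\Delta_h\kappa}h\,ds-\frac1{h^2}\int\psi q_h\,ds=:I_h-J_h.
\end{equation}
Here
\[
q_h(s):=\Delta_hu\cdot\Delta_h\kappa=\big(\sigma(s)+\sigma(s+h)\big)\big(1-u(s)\cdot u(s+h)\big)\geq0
\]
for $0<s<1-h$, and $q_h:=0$ for other $s$. We claim that for each $t$
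\begin{equation}\label{eq:claim}
|I_h|+J_h\leq C\|\psi\|_{C^1},\qquad\liminf_{h\to0}(I_h-J_h)\geq0.
\end{equation}
Note that $\Delta_h\eta(t)/h\to u(t)$ in $L^2_{loc}(\Omega)$ for every $t$. So the proposition follows from \eqref{eq:claim} by integrating \eqref{eq:IJ} in time and applying Fatou's lemma.

Fix $t$. If $a=1$, then $I_h=J_h=0$, so let $a<1$. Denote by $\nu$ the measure $\sigma|\p_su|^2ds$ on $(a,1)$, and put $m_a:=\p_s\sigma(a+)$. By Proposition \ref{prop:tension}, $m_a+\nu((a,1))\leq1$. We have $|I_h|\leq\|\psi'\|_{L^\infty}$ because $\|\p_s\kappa\|\leq1$. Since $u\cdot\p_s\kappa=\p_s\sigma$ a.e.,
\begin{equation}\label{eq:I}
\lim_{h\to0}I_h=-\int\psi'\p_s\sigma\,ds=m_a\psi(a)+\int\psi\,d\nu.
\end{equation}
To estimate $J_h$, we fix $\delta>0$ and split the integral into three parts.

\emph{The region $s<a$.} Here $q_h(s)\leq2\sigma(s+h)$. This vanishes for $s\leq a-h$, and otherwise is at most $2(s+h-a)\,\p_s\sigma(\min\{a+h,1\})$. Hence
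\begin{equation}\label{eq:left}
\frac1{h^2}\int_0^aq_h\,ds\leq1,\qquad\limsup_{h\to0}\frac1{h^2}\int_0^a\psi q_h\,ds\leq m_a\psi(a).
\end{equation}

\emph{The region $a<s<a+\delta$.} Put $y:=s+h<1$ and $z:=\max\{a,s-h\}$. Since $u(s)$ and $u(y)$ are unit vectors and $\sigma$ is nondecreasing,
\[
q_h(s)\leq\sigma(y)|u(y)-u(s)|^2.
\]
Let $L(r):=\sigma(z)+\p_s\sigma(z+)(r-z)$. By \eqref{eq:ode} and $0\leq L\leq\sigma$ on $[z,y]$,
\[
\sigma(y)\leq L(y)+2h\,\nu((z,y)),\qquad (r-z)L(y)\leq(y-z)L(r)\leq2h\,\sigma(r)\quad\text{for }z<r<y.
\]
The Cauchy--Schwarz inequality yields
\[
L(y)|u(y)-u(s)|^2\leq\int_s^y\frac{dr}{r-z}\int_s^y(r-z)L(y)|\p_su(r)|^2dr\leq2h\,\nu((z,y))\log\frac{2h}{s-z}.
\]
As $|u(y)-u(s)|^2\leq4$, we arrive at
\[
q_h(s)\leq2h\Big(4+\log\frac{2h}{\min\{h,s-a\}}\Big)\,\nu((s-h,s+h)).
\]
On $(a,a+h)$ the integral of the factor in large brackets is at most $Ch$. For $s>a+h$ this factor is constant and we use Fubini's theorem. Together these give
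\begin{equation}\label{eq:mid}
\frac1{h^2}\int_a^{a+\delta}q_h\,ds\leq C\nu((a,a+\delta+2h)).
\end{equation}

\emph{The region $s>a+\delta$.} Here $u$ and $\kappa$ belong to $H^1$, and $\p_su\cdot\p_s\kappa=\sigma|\p_su|^2$. So this part of $J_h$ converges to $\int_{(a+\delta,1)}\psi\,d\nu$.

The bound in \eqref{eq:claim} follows from \eqref{eq:left} and from \eqref{eq:mid} with $\delta=1$. The measure $\nu$ is finite, so letting first $h\to0$ and then $\delta\to0$ we find
\[
\limsup_{h\to0}J_h\leq m_a\psi(a)+\int\psi\,d\nu.
\]
By \eqref{eq:I} this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}(ii), (iii)]
The monotonicity of $|u|$ is Proposition \ref{prop:mono}. If $|\p_s\eta_0|=1$, it gives $|u(t,\cdot)|=1$ a.e. for all $t$. Then $t\mapsto u(t)$ is weakly continuous in $L^2$ with constant norm. It is therefore strongly continuous in $L^2$, and by boundedness in every $L^p$ with $p<\infty$.

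For (iii), fix $t$ and let $b:=\inf_{0\leq t'\leq t}a(t')$. We have $|u(t',\cdot)|=1$ on $(a(t'),1)$, so (ii) gives $|u(t,\cdot)|=1$ a.e. in $(b,1)$. If $b>0$, then $\kappa$ vanishes on $[0,t]\times[0,b]$ and $\eta(t,b)=\eta_0(b)+tg$. This forces $t\leq2(1-b)$. Hence $b=0$ whenever $t\geq2$.

For the optimality take $\eta_0=\gamma(s-1)g$ with $0\leq\gamma\leq1$. A direct check shows that the solution is
\begin{equation}\label{eq:explicit}
\eta=\begin{cases}\eta_0+tg,&s<a(t),\\ \eta_\infty,&s\geq a(t),\end{cases}\qquad\sigma=(s-a(t))_+,\qquad a(t)=\Big(1-\frac t{1+\gamma}\Big)_+.
\end{equation}
The case $\gamma=1$ appears in \cite[Remark 6.5]{SV}. For $\gamma<1$ the constraint fails until the time $1+\gamma$.
\end{proof}

\section{Sharp exponential decay}\label{s:decay}

Set $w:=\eta-\eta_\infty$ and $f:=1-e\cdot u\in[0,2]$. Then
\begin{equation}\label{eq:f}
|\p_sw|^2=|u-e|^2\leq2f,\qquad\tilde E=\int_0^1sf\,ds,\qquad e\cdot w(t,s)=\int_s^1f(t,r)\,dr.
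\end{equation}
The substitution $s=|x|^2/4$ turns $\p_s(s\p_s\,\cdot)$ into the radial Laplacian in the disc of radius $2$. Thus $-\p_s(s\p_s\varphi)=\lambda_1\varphi$, and every $z\in H^1(\Omega)$ with $z(1)=0$ satisfies
\begin{equation}\label{eq:poinc}
\int_0^1s|\p_sz|^2ds\geq\lambda_1\|z\|^2,\qquad\int_0^1s|\p_sz|^2ds\geq\lambda_2\|z\|^2\quad\text{if }\int_0^1z\varphi\,ds=0.
\end{equation}

\begin{prop}\label{prop:calib}
For every $t\geq0$ we have $\int_0^1f\,ds\leq2D$ and $\tilde E\leq D$.
\end{prop}

\begin{proof}
Let $y:=\kappa-se$, so that $D=\|\p_sy\|^2$. From $\kappa=\sigma u$ and $\sigma|u|^2=\sigma$ we get
\[
|y|^2=(s-\sigma)^2+2s\sigma f,\qquad y\cdot(u-e)=(\sigma+s)f.
\]
The function $\sigma f=\sigma-e\cdot\kappa$ is in $H^1$, and
\[
\p_s(\sigma f)=(u-e)\cdot\p_sy-f\quad\text{a.e.}
\]
We integrate this identity and use $\sigma f\geq0$, $\sigma(0)=0$ and \eqref{eq:f}. This gives $\int f\leq(2\int f)^{1/2}D^{1/2}$, which is the first inequality.

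For the second one, consider
\[
V:=\frac{1-s}s|y|^2+s\sigma f,\qquad Z:=\frac{1-s}s\,y+\frac s2(u-e).
\]
We have $V(1)\geq0$, and $V(0+)=0$ because $|y|^2\leq s\int_0^s|\p_sy|^2$. Furthermore,
\[
\p_sV=2Z\cdot\p_sy-\frac{|y|^2}{s^2}+(\sigma-s)f,\qquad|Z|^2\leq\frac{(1-s)^2}{s^2}|y|^2+(1-s)(\sigma+s)f+\frac{s^2}2f.
\]
Since $2Z\cdot\p_sy\leq|\p_sy|^2+|Z|^2$, we obtain
\begin{align*}
\p_sV&\leq|\p_sy|^2-sf-(2-s)\Big[\frac{|y|^2}s-\Big(\sigma+\frac s2\Big)f\Big]\\
&=|\p_sy|^2-sf-(2-s)\Big[\frac{(s-\sigma)^2}s+\Big(\sigma-\frac s2\Big)f\Big].
\end{align*}
The last bracket is affine in $f$. It equals $(s-\sigma)^2/s$ at $f=0$ and $\sigma^2/s$ at $f=2$, so it is nonnegative. Integration over $\Omega$ gives $0\leq D-\tilde E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
\emph{Proof of (i).} The energy estimate follows from \eqref{eq:diss} and Proposition \ref{prop:calib}. It is optimal because the solution \eqref{eq:explicit} with $\gamma=1$ has $\tilde E(t)=(1-t/2)^2$ for $t\leq2$.

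By \eqref{eq:f} and \eqref{eq:poinc}, $2\tilde E\geq\lambda_1\|w\|^2$. Applying \eqref{eq:contr} with $\bar\eta=\eta_\infty$ we get
\begin{equation}\label{eq:w}
\frac{d^+}{dt}\|w\|^2=-2\int_0^1(\sigma+s)f\,ds\leq-2\tilde E\leq-\lambda_1\|w\|^2,
\end{equation}
which is the second estimate. To see its optimality, fix a unit vector $\xi\perp g$ and a small $\delta>0$. Let
\[
\p_s\eta_0=\delta\varphi'\xi+\sqrt{1-\delta^2(\varphi')^2}\;e\ \text{ on }(0,1-\delta^3),\qquad\p_s\eta_0=g\ \text{ on }(1-\delta^3,1).
\]
Then $\sigma(0,\cdot)=0$, since otherwise \eqref{eq:ode} would give $\p_s\sigma(1)=-1$. So at $t=0$ the derivative in \eqref{eq:w} equals $-2\tilde E(0)=-\lambda_1\delta^2+O(\delta^3)$, while $\rho^2=\delta^2+O(\delta^3)$.

\emph{Proof of (ii).} Both $D$ and $\tilde E$ are nonnegative and nonincreasing. Hence \eqref{eq:diss} and \eqref{eq:w} imply
\begin{equation}\label{eq:chain}
D(t)\leq\tilde E(t-1)\leq\tfrac12\|w(t-2)\|^2,\qquad t\geq2.
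\end{equation}
We now keep the term with $\sigma$ in \eqref{eq:w}. By \eqref{eq:sigD}, Proposition \ref{prop:calib} and \eqref{eq:chain}, for $t\geq2$,
\[
\frac{d^+}{dt}\|w\|^2=-4\tilde E+2\int_0^1(s-\sigma)f\,ds\leq-2\lambda_1\|w\|^2+4D^2\leq-2\lambda_1\|w\|^2+\|w(t-2)\|^4.
\]
We insert (i) in the last term and use $\rho\leq2$ to get $\|w(t)\|^2\leq C\rho^2(1+t)e^{-2\lambda_1t}$. Inserting this bound in turn gives $\|w(t)\|^2\leq C\rho^2e^{-2\lambda_1t}$. By \eqref{eq:chain},
\begin{equation}\label{eq:Ddecay}
D(t)\leq C\rho^2e^{-2\lambda_1t},\qquad t\geq2.
\end{equation}
This proves (ii), because $\tilde E\leq D$, $\|\p_sw\|^2\leq4D$ and $0\leq\sigma_\infty-\sigma\leq D$.

\emph{Proof of (iii).} Since $D\leq1$, we have $D(t)\leq Ce^{-2\lambda_1t}$ for all $t\geq0$. The vertical part of $w$ satisfies $0\leq e\cdot w\leq2D$ by \eqref{eq:f}. Its horizontal part $w^\perp$ solves
\[
\p_tw^\perp=\p_s(s\p_sw^\perp)-\p_s\big((s-\sigma)\p_sw^\perp\big).
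\]
Write $w^\perp=\varphi\,c(t)+z$ with $\int z\varphi=0$. Testing with $\varphi$ we find
\[
|c'+\lambda_1c|=\Big|\int_0^1(s-\sigma)\varphi'\,\p_sw^\perp ds\Big|\leq CD^{3/2}.
\]
So $v:=\lim_{t\to\infty}e^{\lambda_1t}c(t)$ exists, and
\begin{equation}\label{eq:v}
|v-e^{\lambda_1t}c(t)|\leq C\int_t^\infty e^{\lambda_1t'}D(t')^{3/2}dt'\leq Ce^{-2\lambda_1t}.
\end{equation}
Next we test with $z$. By Young's inequality, $(s-\sigma)^2\leq sD$ and \eqref{eq:poinc},
\[
\frac d{dt}\|z\|^2\leq-\int_0^1s|\p_sz|^2ds+D\|\p_sw^\perp\|^2\leq-\lambda_2\|z\|^2+4D^2.
\]
As $\lambda_2>4\lambda_1$, we conclude that $\|z(t)\|\leq Ce^{-2\lambda_1t}$. The expansion follows.

Finally, let $\eta_0=(s-1)(e\cos\alpha+\xi\sin\alpha)$ with a small $\alpha>0$. The competitor $\kappa=s\cos\alpha\,\p_s\eta_0$ in \eqref{eq:flow} shows that $D(0)\leq\sin^2\alpha$. Together with \eqref{eq:Ddecay} this gives $D(t)\leq C\alpha^2e^{-2\lambda_1t}$ for all $t\geq0$. By the first inequality in \eqref{eq:v}, $|v-c(0)|\leq C\alpha^3$. On the other hand, $|c(0)|=\sin\alpha\int_0^1(1-s)\varphi\,ds$ and $\varphi>0$ in $\Omega$. Hence $v\neq0$ for small $\alpha$.
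\end{proof}

\begin{rmk}
Exponential convergence to the catenary for a string with two fixed ends was left open in \cite{TV}. The computation \eqref{eq:contr} applies verbatim to solutions with $\sigma\geq0$ which satisfy \eqref{eq:relaxed} and have both ends fixed. Suppose that the ends are at distance less than $1$ and not on a vertical line. The tension of the catenary $\bar\eta$ is then bounded below by its horizontal component $H>0$. We obtain $\|\eta(t)-\bar\eta\|^2\leq e^{-\pi^2Ht}\|\eta_0-\bar\eta\|^2$.
\end{rmk}

\section{Approximation and eventual regularity}\label{s:reg}

The slope $m(t)=\p_s\sigma(t,0+)$ vanishes when a part of the string is slack. When it is close to $1$, it controls the scale invariant quantity $\int s|\p_{ss}\eta|^2ds$. We first show that this is the case at most times.

\begin{prop}\label{prop:m}
For every solution and every $t\geq0$ we have $\int_t^\infty(1-m(t'))\,dt'\leq2D(t)$.
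\end{prop}

\begin{proof}
For $T>t$ and $0<r<1$, the equation gives
\[
\frac1r\int_0^re\cdot\big(w(T,s)-w(t,s)\big)\,ds=\int_t^T\Big(\frac{e\cdot\kappa(t',r)}r-1\Big)dt'\leq\int_t^T\Big(\frac{\sigma(t',r)}r-1\Big)dt'.
\]
Letting $r\to0$, we get $\int_t^T(1-m)\,dt'\leq e\cdot w(t,0)-e\cdot w(T,0)$. By \eqref{eq:f} and Proposition \ref{prop:calib}, the right-hand side is at most $2D(t)$.
\end{proof}

\begin{prop}\label{prop:small}
There is a universal $\delta_0>0$ with the following property. If $\eta_0\in\K$ and $\delta:=1-m(0)\leq\delta_0$, then $\eta(t)\in\A$ and $\|\p_{ss}\eta(t)\|^2\leq C\delta$ for all $t\in[1,2]$.
\end{prop}

\begin{proof}
We take $\delta_0\leq1/128$ and will decrease it once more below. At $t=0$ we have $\sigma\geq(1-\delta)s$, so Proposition \ref{prop:tension} gives $|\p_s\eta_0|=1$ and
\begin{equation}\label{eq:init}
\int_0^1s|\p_{ss}\eta_0|^2ds\leq\frac\delta{1-\delta}\leq2\delta,\qquad D(0)\leq1-(1-\delta)^2\leq2\delta.
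\end{equation}

\emph{Step 1: approximation.} For $0<\epsilon<\frac12$ define $\pi_\epsilon:\K\to\K_\epsilon$ by $\pi_\epsilon\zeta(s):=\zeta(\max\{s,\epsilon\})$. Let $\eta^\epsilon$ be the $\K_\epsilon$-flow starting from $\pi_\epsilon\eta_0$. Since $\kappa(0)\in\Cc_\epsilon(\pi_\epsilon\eta_0)$, its dissipation satisfies $D^\epsilon\leq2\delta$ at all times. The vectors $-\p_s\kappa$ and $-\p_s\kappa^\epsilon$ are normal to $\K$ and $\K_\epsilon$, respectively, and $\|\p_s\kappa^\epsilon\|\leq1$. Hence
\[
\frac12\frac d{dt}\|\eta^\epsilon-\eta\|^2=\langle\p_s\kappa^\epsilon-\p_s\kappa,\eta^\epsilon-\eta\rangle\leq\langle\p_s\kappa^\epsilon,\pi_\epsilon\eta-\eta\rangle\leq\epsilon.
\]
Thus $\eta^\epsilon(t)\to\eta(t)$ in $L^2$ as $\epsilon\to0$.

In Steps 2--4 we consider only $\eta^\epsilon$ and drop the superscript. We write $k:=\p_su$, and integrals without limits are over $(\epsilon,1)$. Call a time $t$ \emph{regular} if $u\in H^1(\epsilon,1)$, $|u|=1$ on $(\epsilon,1)$, and
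\[
X(t):=\int s|k|^2ds\leq\frac1{32}.
\]
At regular times Proposition \ref{prop:tension}(iii) gives $m\geq\frac12$. Using also \eqref{eq:sigD}, we then have
\begin{equation}\label{eq:regular}
\frac12\leq\p_s\sigma\leq1,\qquad\frac s2\leq\sigma\leq s,\qquad\int_{1/2}^1|k|^2ds\leq32\delta.
\end{equation}

\emph{Step 2: a weighted identity.} Suppose that all times in $[0,T)$ are regular, where $0<T\leq2$. Applying \eqref{eq:contr} to $\eta(t+h)$ and $\eta(t)$ yields
\[
\int_0^T\!\!\int\sigma(t,s)|u(t+h,s)-u(t,s)|^2ds\,dt\leq\|\eta(h)-\eta(0)\|^2\leq h^2.
\]
Since $\sigma\geq\epsilon/2$ on $(\epsilon,1)$, it follows that $\p_tu\in L^2((0,T)\times(\epsilon,1))$. Now $\p_s\eta$ equals $u$ on $(\epsilon,1)$ and vanishes on $(0,\epsilon)$, so $\p_{ss}\kappa=\p_t\p_s\eta\in L^2((0,T)\times\Omega)$. Hence
\[
\kappa\in L^2(0,T;H^2(\Omega))\cap L^\infty(0,T;H^1(\Omega)),\qquad u=\kappa/|\kappa|\in L^2(0,T;H^2(\epsilon/2,1)).
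\]
As $u$ is constant on $(0,\epsilon)$, for a.e. $t$ we have $k(t,\epsilon)=0$. By \eqref{eq:ode},
\[
\p_tu=\sigma\p_sk+2\p_s\sigma\,k+\sigma|k|^2u\quad\text{in }(\epsilon,1).
\]

Let $\omega$ be a smooth function vanishing near $s=1$. The regularity just obtained shows, by mollification in time, that $\int\omega|k|^2ds$ is absolutely continuous on $[0,T]$. Its derivative is $-2\int\p_tu\cdot\p_s(\omega k)\,ds$. Since $u\cdot k=0$ and $u\cdot\p_sk=-|k|^2$,
\[
\p_tu\cdot\p_s(\omega k)=\omega\sigma|\p_sk|^2+\Big(\omega\p_s\sigma+\frac{\omega'\sigma}2\Big)\p_s|k|^2+2\omega'\p_s\sigma|k|^2-\omega\sigma|k|^4.
\]
We integrate the second term by parts and use \eqref{eq:ode} again. There are no boundary terms, and we find
\begin{equation}\label{eq:weighted}
\frac12\frac d{dt}\int\omega|k|^2+\int\omega\sigma|\p_sk|^2+\frac12\int\omega'\p_s\sigma|k|^2=2\int\omega\sigma|k|^4+\frac12\int\omega''\sigma|k|^2.
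\end{equation}

\emph{Step 3: all times in $[0,2]$ are regular.} Fix a smooth cut-off $0\leq\chi\leq1$ which equals $1$ on $[0,\frac12]$ and vanishes near $s=1$. Put
\[
Y:=\int\chi^2\big(|k|^2+s^2|\p_sk|^2\big)\,ds,\qquad M:=\sup_{\epsilon<s<1}s\chi^2|k|^2.
\]
By \eqref{eq:regular}, the terms below which contain derivatives of $\chi$ are bounded by $C\delta$. In particular,
\[
M\leq\int\big|\p_s(s\chi^2|k|^2)\big|\,ds\leq2Y+C\delta.
\]
On $(0,T)$, identity \eqref{eq:weighted} with $\omega=s\chi^2$ gives
\[
\frac12\frac d{dt}\int s\chi^2|k|^2ds+\frac14Y\leq2MX+C\delta\leq\frac18Y+C\delta.
\]
Together with \eqref{eq:init} and \eqref{eq:regular}, this implies
\begin{equation}\label{eq:apriori}
\sup_{[0,T)}X+\int_0^T(Y+M)\,dt\leq C\delta.
\end{equation}
We decrease $\delta_0$ so that the right-hand side is at most $1/64$.

The time $0$ is regular, with $X(0)\leq1/64$. If all times in $[0,T)$ are regular, then by \eqref{eq:apriori} and the compactness of $H^1(\epsilon,1)\subset C([\epsilon,1])$ the time $T$ is regular, with $X(T)\leq1/64$. At such a time $|\kappa|\geq\epsilon/2$ on $[\epsilon,1]$. Since $\kappa$ is right-continuous in $H^1$, so is $u=\kappa/|\kappa|$ in $H^1(\epsilon,1)$, and all slightly later times are regular. Therefore all times in $[0,2]$ are regular, and \eqref{eq:apriori} holds with $T=2$.

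\emph{Step 4: the unweighted estimate.} Let $X_0:=\int\chi^2|k|^2ds\leq Y$. By \eqref{eq:apriori} there is $t'\in(0,1)$ with $X_0(t')\leq C\delta$. Identity \eqref{eq:weighted} with $\omega=\chi^2$ gives
\[
X_0'\leq4M(X_0+32\delta)+C\delta.
\]
By Gronwall's inequality, \eqref{eq:apriori} and \eqref{eq:regular}, we get $\int|k|^2ds\leq C\delta$ for all $t\in[1,2]$.

\emph{Step 5: passage to the limit.} For $t\in[1,2]$, the unit vector fields $u^\epsilon(t)\in H^1(\Omega)$ satisfy $\|\p_su^\epsilon(t)\|^2\leq C\delta$. They differ from $\p_s\eta^\epsilon(t)$ only on $(0,\epsilon)$. By Step 1 they converge to $\p_s\eta(t)$ weakly in $H^1$ and uniformly. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}(i)]
Let $t\geq4$. By Proposition \ref{prop:m} and \eqref{eq:Ddecay}, there is $t_0\in[t-2,t-1]$ such that
\[
1-m(t_0)\leq2D(t-2)\leq C\rho^2e^{-2\lambda_1t}.
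\]
Since $\rho\leq2$, the right-hand side is at most $\delta_0$ once $t$ exceeds a universal $T_*$. We apply Proposition \ref{prop:small} to the datum $\eta(t_0)$. This gives $\eta(t)\in\A$ and $\|\p_{ss}\eta(t)\|^2\leq C\rho^2e^{-2\lambda_1t}$. The lower order terms are covered by Theorem \ref{thm:decay}(ii).
\end{proof}

\section{Singularities and loss of the constraint}\label{s:sing}

We show that a small loop on a hanging string must disappear before it can reach the free end. In the plane this cannot happen while the curvature stays bounded in $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:reg}(ii)]
By uniqueness, a datum lying in a plane which contains the vector $g$ generates a solution in that plane. So we may take $d=2$ and $e=(1,0)$. For $0<\ell<\frac14$, choose a smooth $\theta_0$ equal to $2\pi$ on $[0,\frac12-\ell]$ and to $0$ on $[\frac12,1]$. Define $\eta_0$ by $\p_s\eta_0=(\cos\theta_0,\sin\theta_0)$ and $\eta_0(1)=0$. Then $\tilde E(0)\leq\ell$, and $\eta_0\to\eta_\infty$ in $H^1$ as $\ell\to0$.

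Fix nonnegative $\psi_1\in C_c^\infty((\frac18,\frac14))$ and $\psi_2\in C_c^\infty((\frac34,\frac78))$ with unit integrals, and put
\[
C_0:=\max_{i=1,2}\big(\|\psi_i''\|_{L^1}+2\|\psi_i\|_{L^\infty}\big).
\]
It suffices to treat $T\leq1/(2C_0)$. Let $\ell<T/64$, and suppose that $\eta(t)$ is bounded in $H^2$ on $[0,T]$.

Then $u$ is a continuous unit vector field on $[0,T]\times[0,1]$. Hence $u=(\cos\theta,\sin\theta)$ for a continuous $\theta$ with $\theta(0,\cdot)=\theta_0$. With $n:=(-\sin\theta,\cos\theta)$ we have $\p_s\kappa=\p_s\sigma\,u+\sigma\p_s\theta\,n$. Locally $\theta$ is a smooth function of $u$. Since $u\in L^\infty(0,T;H^1)$ and $\p_tu=\p_{ss}\kappa\in L^\infty(0,T;H^{-1})$, the chain rule applies. For $F(\theta):=\cos(\theta/2)$ and $\psi=\psi_i$ it gives
\begin{align*}
\frac d{dt}\int_0^1\psi F(\theta)\,ds&=-\int_0^1\p_s\kappa\cdot\p_s\big(\psi F'(\theta)n\big)\,ds\\
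&=\int_0^1(\psi\p_s\sigma-\psi'\sigma)\,\p_s\big(F(\theta)\big)\,ds-\int_0^1\psi F''(\theta)\,\sigma|\p_s\theta|^2ds\\
&=\int_0^1\psi''\sigma F(\theta)\,ds-\int_\Omega\psi F(\theta)\,d\mu-\int_0^1\psi F''(\theta)\,\sigma|\p_s\theta|^2ds,
\end{align*}
where $\mu:=\p_{ss}\sigma$. By Proposition \ref{prop:tension}, $\mu$ is a nonnegative measure of mass at most $1$ which dominates $\sigma|\p_s\theta|^2ds$. So the derivative is at most $C_0$ in absolute value.

At $t=0$ the integrals $\int\psi_1F(\theta)$ and $\int\psi_2F(\theta)$ equal $-1$ and $1$. At $t=T$ they therefore differ by at least $1$. Since $|F'|\leq\frac12$, the oscillation of $\theta(T,\cdot)$ on $[\frac18,1]$ is at least $2$.

On the other hand, \eqref{eq:diss} gives $D(T)\leq\tilde E(0)/T<1/64$. By \eqref{eq:sigD}, $\sigma(T,\cdot)\geq1/16$ on $[\frac18,1]$, and
\[
\int_{1/8}^1|\p_s\theta(T,s)|\,ds\leq16\sqrt{D(T)}<2.
\]
This is a contradiction.
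\end{proof}

\begin{rmk}\label{rmk:negative}
Negative tension can destroy the constraint. Put $b(t):=(1-|t-1|)_+$ and
\[
\eta(t,s):=\sgn(t-1)\big(1-\max\{s,b(t)\}\big)g,\qquad\sigma(t,s):=\sgn(t-1)\,(s-b(t))_+.
\]
For $s<b(t)$ we have $\sigma=0$, $\p_s\eta=0$ and $\p_t\eta=g$. For $s>b(t)$ we have $|\p_s\eta|=1$, $\sigma\p_s\eta=-(s-b(t))g$ and $\p_t\eta=0$. Both sides of the inequality in Definition \ref{defi:sol}(iii) equal $b(t)$.

Thus $(\eta,\sigma)$ is a generalized solution which starts from the smooth upright arc $(s-1)g$. It violates the constraint on a set of positive measure, and at $t=1$ the whole string is at the origin. Its first half comes from \eqref{eq:explicit} with $\gamma=0$ by the time reversal used in \cite[Section 6]{SV}. So the question of \cite[Remark 4.2]{SV} has a positive answer for signed tension and, by Theorem \ref{thm:wp}, a negative one for $\sigma\geq0$.
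\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bre} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CD} Y. Chen and W.-Y. Ding, Blow-up and global existence for heat flows of harmonic maps, \emph{Invent. Math.} 99 (1990), 567--578.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{GZ} I. G. G\"otz and B. B. Zaltzman, Nonincrease of mushy region in a nonhomogeneous Stefan problem, \emph{Quart. Appl. Math.} 49 (1991), 741--746.

\bibitem{IT} T. Iguchi and M. Takayama, Well-posedness of the initial boundary value problem for the motion of an inextensible hanging string, arXiv:2502.16904.

\bibitem{Mor} J.-J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.

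\bibitem{Oelz} D. Oelz, On the curve straightening flow of inextensible, open, planar curves, \emph{SeMA J.} 54 (2011), 5--24.

\bibitem{P11} S. C. Preston, The motion of whips and chains, \emph{J. Differential Equations} 251 (2011), 504--550.

\bibitem{P12} S. C. Preston, The geometry of whips, \emph{Ann. Global Anal. Geom.} 41 (2012), 281--305.

\bibitem{SeV} Y. \c{S}eng\"ul and D. Vorotnikov, Generalized solutions for inextensible string equations, \emph{J. Differential Equations} 262 (2017), 3610--3641.

\bibitem{SV} W. Shi and D. Vorotnikov, The gradient flow of the potential energy on the space of arcs, \emph{Calc. Var. Partial Differential Equations} 58 (2019), no. 2; arXiv:1702.00747.

\bibitem{TV} A. Telciyan and D. Vorotnikov, Overdamped dynamics of a falling inextensible network: existence of solutions, \emph{Interfaces Free Bound.} 25 (2023), 343--372.

\bibitem{Zhou} H. Zhou, Open inextensible filaments in planar Stokes flow: well-posedness, endpoint asymptotics, and straightening, arXiv:2609.10480.

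\end{thebibliography}

\end{document}
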